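\documentclass[11pt,leqno,oneside]{article}

\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\pagestyle{plain}

\title{A Short Proof of Ling's Lower Bound for the First Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the first two Dirichlet eigenvalues of a
Schr\"odinger operator on a bounded convex domain of diameter $d$ in
R$^n$ or S$^n$ satisfy $\lambda_2-\lambda_1\geq\pi^2/d^2+\alpha$, where
$\alpha$ measures the log-concavity of the first eigenfunction. This
contains Ling's estimate, in which $\alpha>0$ has the coefficient
$31/50$. The proof is a derivative test at an interior maximum of one
explicit quotient.
\end{abstract}

\section{Introduction}

In this note we give an elementary proof of a gap estimate of
J.~Ling \cite{ling}. Let $\Omega$ be a bounded domain with smooth
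boundary and diameter $d$, in R$^n$ or in the unit sphere S$^n$. We
assume that $\Omega$ is convex: any two of its points are joined by a
unique minimizing geodesic, and this geodesic lies in $\Omega$. Let $V$
be smooth on $\bar\Omega$, and let $\lambda_1<\lambda_2$ be the first two
eigenvalues of
\begin{equation}\label{problem}
-\Delta u+Vu=\lambda u\quad\textrm{in }\Omega,\qquad
u=0\quad\textrm{on }\partial\Omega.
\end{equation}
For convex $V$ in R$^n$, the gap $\lambda_2-\lambda_1$ was bounded below
by $\pi^2/(4d^2)$ by Singer, Wong, Yau and Yau \cite{swyy}, and by
$\pi^2/d^2$ by Yu and Zhong \cite{yz}. Lee and Wang \cite{lw} treated the
Laplacian on S$^n$. The sharp Euclidean bound $3\pi^2/d^2$ is due to
Andrews and Clutterbuck \cite{ac}. For its spherical counterparts see
\cite{sww} and \cite{cwy}.

Let $f$ be a positive first eigenfunction of (\ref{problem}), and put
\begin{equation}\label{alpha-def}
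\alpha=\inf\left\{\nabla^2(-\ln f)(\tau,\tau):\
x\in\Omega,\ \tau\in\textrm{T}_x\Omega,\ |\tau|=1\right\}.
\end{equation}
Ling \cite{ling} takes $\Omega$ strictly convex and $V$ nonnegative and
convex. Starting from the log-concavity $\alpha>0$, which he quotes from
\cite{bl,lw,ling93}, he proves
\begin{equation}\label{ling-bound}
\lambda_2-\lambda_1\geq\frac{\pi^2}{d^2}+\frac{31}{50}\,\alpha
\end{equation}
by a gradient estimate, with several cases according to the asymmetry of
the ratio of the first two eigenfunctions. We prove the following.

\begin{theorem}\label{main-thm}
Let $\Omega$ be a bounded convex domain with smooth boundary in
\textup{R}$^n$ or \textup{S}$^n$, and let $V$ be smooth on $\bar\Omega$.
Then
\begin{equation}\label{main-bound}
\lambda_2-\lambda_1\geq\frac{\pi^2}{d^2}+\alpha.
\end{equation}
In particular \textup{(\ref{ling-bound})} holds in Ling's setting, where
$\alpha>0$.
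\end{theorem}

\noindent\textit{Remark 1.} The proof of (\ref{main-bound}) uses neither
the convexity of $V$ nor the sign of $\alpha$. To pass to
(\ref{ling-bound}) one needs only $\alpha\geq0$. This holds for convex
$V$ in R$^n$ by Brascamp and Lieb \cite{bl}, and for $V=0$ on S$^n$ by
Lee and Wang \cite{lw}. For nonconstant $V$ on S$^n$ we take it over as
the standing premise of \cite{ling} and do not prove it. The
log-concavity theorem of \cite{cwy} for that case needs a further
condition on $V$.

\medskip

\noindent\textit{Remark 2.} On S$^n$ the same proof gives
$\lambda_2-\lambda_1\geq\pi^2/d^2+\alpha+(n-1)/2$. There
(\ref{ling-bound}) therefore holds as soon as
$\alpha\geq-\frac{25}{19}(n-1)$.

\medskip

What is new here is the proof. Inequality (\ref{main-bound}) is the
estimate of Andrews and Ni \cite[Proposition 3.1]{an} for drift
Laplacians, taken with the weight $f^2$; see also \cite{fll}. The
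shortest route to it that we know is the two-point method of \cite{ac},
as used in \cite{an} or in the elliptic form of Ni \cite{ni} and Zhang
and Wang \cite{zw}. Our argument belongs to that method, but it removes
three of its steps.

\begin{itemize}
\item \textit{The boundary.} The arguments for the gap in \cite{ac,ni}
rely on the theorem of \cite{swyy} that the ratio of the eigenfunctions
extends smoothly to $\partial\Omega$ with Neumann data, and then exclude
boundary maxima. We need only that the ratio is bounded.
\item \textit{The diagonal.} Coinciding points are handled by passing to
a heat flow \cite{ac,an}, by shifting the comparison function \cite{ni},
or by a second maximum principle argument \cite{zw}. Our quotient is
continuous and vanishes on the diagonal.
\item \textit{The model problem.} One compares with a Sturm--Liouville
eigenfunction, proves that it is monotone, and then estimates its
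eigenvalue \cite{an,fll}. We write down one function and differentiate.
\end{itemize}

The first two steps disappear together when a small multiple of
$-\ln f(x)-\ln f(y)$ is added to the denominator of the two-point
quotient. Penalizing by a function that blows up at the boundary is a
standard device. Here it is the analytic counterpart of the fact, used in
\cite{gll,cwy}, that the ground state diffusion never reaches
$\partial\Omega$. Our explicit function is suggested by the Gaussian
substitution in \cite[Proposition 3.1]{an}; approximate model
eigenfunctions were used as test functions by Chen and Wang \cite{cw}.
Finally, one reflection of the ambient space replaces the second
variation formula. This is the idea of mirror coupling
\cite{kendall,cw}.

Theorem \ref{main-thm} is proved in Section \ref{sec-proof} from one
estimate and two lemmas, whose proofs make up Section \ref{sec-lemmas}.
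The only outside facts used for (\ref{main-bound}) are the smoothness of
Dirichlet eigenfunctions on $\bar\Omega$ and Hopf's boundary point lemma.

\section{Proof of the Main Result}\label{sec-proof}

We may assume $\alpha>-\infty$. Scale $f$ so that $0<f<1$ in $\Omega$,
let $f_2$ be a second eigenfunction, and set
\[
\lambda=\lambda_2-\lambda_1,\qquad v=f_2/f,\qquad w=-\ln f,\qquad
L=\Delta-2\langle\nabla w,\nabla\,\cdot\,\rangle.
\]
Then $v$ is not constant, $w>0$, and $w\to\infty$ at $\partial\Omega$.
Equation (\ref{problem}) gives
\begin{equation}\label{equations}
Lv=-\lambda v,\qquad Lw=\lambda_1-V-|\nabla w|^2\qquad\textrm{in }\Omega.
\end{equation}
Write $s(x,y)=\frac12\,\mathrm{dist}(x,y)$. We need the following
estimate, in which $C$ is a positive constant, and two lemmas.
\begin{equation}\label{estimate}
v\textrm{ is bounded}\qquad\textrm{and}\qquad Lw+\lambda w\leq C
\quad\textrm{in }\Omega.
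\end{equation}

\begin{lemma}\label{test-lemma}
If $\lambda<\pi^2/d^2+\alpha$, there are a constant $\eta>0$ and a smooth
function $\omega$ on $[0,d/2]$ such that
\[
\omega\geq0,\qquad\omega'\geq0,\qquad
\omega''(t)-2\alpha t\,\omega'(t)+\lambda\omega(t)\leq-\eta.
\]
\end{lemma}

\begin{lemma}\label{max-lemma}
Let $\phi,\psi$ be smooth in $\Omega$, and let $\omega$ be smooth on
$[0,d/2]$ with $\omega'\geq0$. Suppose that
$\phi(y)-\psi(x)-\omega(s(x,y))$ attains its maximum over
$\Omega\times\Omega$ at $(x_0,y_0)$, where $s_0=s(x_0,y_0)>0$. Then
\[
L\phi(y_0)-L\psi(x_0)\leq\omega''(s_0)-2\alpha s_0\,\omega'(s_0).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main-thm}]
Suppose that $\lambda<\pi^2/d^2+\alpha$. Take $\omega$ and $\eta$ from
Lemma \ref{test-lemma}, fix $0<\epsilon<\eta/(2C)$, and consider
\[
Q(x,y)=\frac{v(y)-v(x)}{\omega(s(x,y))+\epsilon w(x)+\epsilon w(y)}
\qquad\textrm{on }\Omega\times\Omega.
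\]
The function $Q$ is continuous, is positive somewhere, and vanishes on
the diagonal. Since $v$ is bounded, $Q\to0$ as $x$ or $y$ approaches
$\partial\Omega$. So $Q$ has a maximum $m>0$ at a pair of distinct
interior points $x_0,y_0$. Replacing $f_2$ by $f_2/m$, we may assume
$m=1$. This means that
\[
(v-\epsilon w)(y)-(v+\epsilon w)(x)-\omega(s(x,y))\leq0,
\]
with equality at $(x_0,y_0)$. Using in turn Lemma \ref{max-lemma},
(\ref{equations}), this equality, and (\ref{estimate}), we get
\begin{align*}
\omega''(s_0)-2\alpha s_0\,\omega'(s_0)
&\geq L(v-\epsilon w)(y_0)-L(v+\epsilon w)(x_0)\\
&=-\lambda\,[v(y_0)-v(x_0)]-\epsilon Lw(x_0)-\epsilon Lw(y_0)\\
&=-\lambda\omega(s_0)-\epsilon(Lw+\lambda w)(x_0)
  -\epsilon(Lw+\lambda w)(y_0)\\
&\geq-\lambda\omega(s_0)-2\epsilon C.
\end{align*}
As $2\epsilon C<\eta$, this contradicts Lemma \ref{test-lemma}.
\end{proof}

\section{Some Estimates and Lemmas}\label{sec-lemmas}

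\begin{proof}[Proof of the estimate \textup{(\ref{estimate})}]
Both $f$ and $f_2$ are smooth on $\bar\Omega$ and vanish on
$\partial\Omega$, and $\nabla f\neq0$ on $\partial\Omega$ by Hopf's lemma
\cite[Theorem 8.13 and Lemma 3.4]{gt}. Hence $f$ is at least, and $|f_2|$
at most, a positive constant times the distance to $\partial\Omega$. So
$v$ is bounded. By (\ref{equations}),
\[
Lw+\lambda w=\lambda_1-V-\frac{|\nabla f|^2}{f^2}+\lambda\ln\frac1f.
\]
This is continuous in $\Omega$ and tends to $-\infty$ at
$\partial\Omega$, so it is bounded above.
\end{proof}

\begin{proof}[Proof of Lemma \ref{test-lemma}]
Choose $k\in(0,\pi/d)$ with $\lambda\leq k^2+\alpha$, and set
\[
\sigma(t)=\sin\bigl(k(d/2-t)\bigr),\qquad
\omega(t)=\int_0^te^{\alpha r^2/2}\sigma(r)\,dr.
\]
On $[0,d/2]$ we have $\sigma\geq0$, so $\omega'\geq0$ and $\omega\geq0$.
The function
\[
E=\omega''-2\alpha t\omega'+\lambda\omega
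=e^{\alpha t^2/2}(\sigma'-\alpha t\sigma)+\lambda\omega
\]
satisfies $E(0)=-k\cos(kd/2)<0$ and, since $\sigma''=-k^2\sigma$,
\[
E'=(\lambda-k^2-\alpha-\alpha^2t^2)\,\omega'\leq0.
\]
So we can take $\eta=k\cos(kd/2)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{max-lemma}]
Let $\gamma:[-s_0,s_0]\to\Omega$ be the unit speed minimizing geodesic
from $x_0$ to $y_0$. The first derivative test gives
\[
2\nabla\phi(y_0)=\omega'(s_0)\,\gamma'(s_0),\qquad
2\nabla\psi(x_0)=\omega'(s_0)\,\gamma'(-s_0).
\]
Since $(w\circ\gamma)''\geq\alpha$ by (\ref{alpha-def}), it follows that
\begin{equation}\label{first}
\begin{split}
2\langle\nabla w,\nabla\phi\rangle(y_0)
-2\langle\nabla w,\nabla\psi\rangle(x_0)
&=\omega'(s_0)\int_{-s_0}^{s_0}(w\circ\gamma)''\,dt\\
&\geq2\alpha s_0\,\omega'(s_0).
\end{split}
\end{equation}

Choose Cartesian coordinates on R$^n$, or on
$\textrm{R}^{n+1}\supset\textrm{S}^n$, in which the reflection
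$R:z_1\mapsto-z_1$ exchanges $x_0$ and $y_0$, and $z_1>0$ at $y_0$. For
$z$ near $y_0$ put $\rho(z)=s(Rz,z)$. In R$^n$ we have $\rho=z_1$ and
$\Delta\rho=0$. On S$^n$ the points $x_0,y_0$ are not antipodal, so
$\rho=\sin^{-1}z_1\in(0,\pi/2)$ and $\Delta\rho=-(n-1)\tan\rho$. In both
cases $|\nabla\rho|=1$ and $\Delta\rho\leq0$. The function
\[
z\mapsto\phi(z)-\psi(Rz)-\omega(\rho(z))
\]
has a local maximum at $y_0$, so its Laplacian there is nonpositive. As
$R$ is an isometry, this says
\begin{equation}\label{second}
\Delta\phi(y_0)-\Delta\psi(x_0)
\leq\omega''(s_0)+\omega'(s_0)\,\Delta\rho(y_0)\leq\omega''(s_0).
\end{equation}
Subtracting (\ref{first}) from (\ref{second}) proves the lemma.
\end{proof}

To obtain Remark 2, keep the term $\Delta\rho(y_0)\leq-(n-1)s_0$ in
(\ref{second}). Lemma \ref{max-lemma} then holds on S$^n$ with
$\alpha+(n-1)/2$ in place of $\alpha$, and the rest of the proof applies
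to this number without change.

\end{document}
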